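\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\cGL}{\mathcal{GL}}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bI}{\mathbb I}
\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\comod}{comod}

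\title[The bi-Galois criterion for Artin--Schelter regularity]{A short proof of the bi-Galois criterion\\ for Koszul Artin--Schelter regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin--Schelter regular algebra, Koszul algebra, superpotential, bi-Galois object, 2-cocycle twist}

\begin{document}

\begin{abstract}
Huang, Nguyen, Vashaw, Veerapen and Wang showed that the superpotentials of the Koszul Artin--Schelter regular algebras of dimension $m$ make up one connected component of the cogroupoid $\cGL_m$. They deduced a classification of these algebras up to quantum-symmetric equivalence and up to 2-cocycle twist. Their argument depends on the Raedschelders--Van den Bergh structure theory for comodules over Manin's Hopf algebra. We give a direct proof over any field. An induction in linear algebra produces a nonzero linear functional on the bi-Galois object. When the Hilbert series agree, the same induction makes the functional convolution invertible, and this yields the 2-cocycle.
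\end{abstract}

\maketitle

\section{Introduction}

Artin--Schelter (AS) regular algebras \cite{AS} play the role of polynomial rings in noncommutative projective geometry. Dubois-Violette \cite{DV} showed that a Koszul AS-regular algebra of dimension $m$ is presented by the derivatives of a twisted superpotential of degree $m$. Raedschelders and Van den Bergh \cite{RVdB} proved that, over an algebraically closed field, the monoidal category of comodules over Manin's universal quantum group \cite{Manin} of such an algebra depends only on $m$. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang developed this into the notion of quantum-symmetric (QS) equivalence \cite{Twist}. They also attached an explicit algebra $\cGL_m(e,f)$ to each pair of nondegenerate twisted superpotentials, which is a bi-Galois object whenever it is nonzero, and proved directly that it is nonzero for $m=2$ \cite{Cog}. The main theorem of Huang, Nguyen, Vashaw, Veerapen and Wang \cite[Theorem C]{Source} says that, for every $m$, the non-vanishing of this algebra detects Koszul AS-regularity.

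In this note we give a short proof of that theorem. The proof in \cite{Source} has three substantial inputs. The non-vanishing is deduced, through \cite{Twist} and a base change, from \cite[Theorem 7.2.3]{RVdB}. That result rests in turn on the quasi-heredity of Manin's Hopf algebra, a derived equivalence, and a description of the induced $t$-structure. The converse uses the Morita--Takeuchi invariance of AS-regularity for noetherian algebras \cite[Theorem 3.2.10]{Twist}. The assertion on twists uses the computation of the representation ring \cite[Corollary 6.3.3]{RVdB} and the Etingof--Gelaki criterion for cleftness. We use none of these. Beyond the construction of $\cGL_m$ and generalities on Galois objects, we need only Backelin's criterion for Koszulity and Smith's criterion for regularity.

Section \ref{sec:prelim} states this background, and Section \ref{sec:main} contains the proof. Call a nondegenerate twisted superpotential $e\in U^{\ot m}$ \emph{regular} if its quadratic superpotential algebra $A(e,2)$ is Koszul AS-regular of dimension $m$. The theorem of \cite{Source} reads as follows.

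\begin{introthm}[{\cite[Theorem C]{Source}}; proved in Section \ref{subsec:proof}]\label{thmA}
Let $m\ge 2$ and let $f\in V^{\ot m}$ be a nondegenerate twisted superpotential. These three conditions are equivalent:
\begin{enumerate}
\item $f$ is regular;
\item $\cGL_m(e,f)\ne 0$ for every regular $e$ of degree $m$;
\item $\cGL_m(e,f)\ne 0$ for some regular $e$ of degree $m$.
\end{enumerate}
Moreover, suppose that $A$ is Koszul AS-regular and that $B$ is connected graded and finitely generated in degree one. Then $B$ is QS equivalent to $A$ exactly when it is Koszul AS-regular of the same dimension. If so, $A$ and $B$ are 2-cocycle twists of one another exactly when their Hilbert series agree.
\end{introthm}

The words ``of dimension $m$'' are implicit in the introduction of \cite{Source}, and they appear in the conclusion and proof of \cite[Theorem 3.3.5]{Source}. Section \ref{sec:example} shows that they cannot be omitted.

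The difficulty in Theorem \ref{thmA} is to show that an algebra given by generators and relations does not collapse. For this it is enough to find one nonzero linear functional on it. A functional need not respect products, so it can be built one word at a time, with arbitrary choices along the way.

\begin{introthm}[Theorem \ref{thm:functional}]\label{thmB}
For regular $e$ and $f$ of degree $m$, there is a linear functional $\tau$ on $\cGL_m(e,f)$ with $\tau(1)=1$. If $A(e,2)$ and $A(f,2)$ have the same Hilbert series, then $\tau$ can be chosen to induce an isomorphism $\cGL_m(e,f)\cong\cGL_m(e,e)$ of left $\cGL_m(e,e)$-comodules.
\end{introthm}

Our argument borrows from \cite{RVdB} the monoid of words, the two families of maps in Section \ref{subsec:words}, and the idea of controlling them by distributivity (see also \cite{KVdB}). Raedschelders and Van den Bergh note that these maps generate a Reedy category. Our inductive step has the usual form for such categories \cite{RV}, and is a two-algebra analogue of the surjectivity in \cite[Theorem 1.3.2]{RVdB}. The simplification comes from two observations. First, this step can be verified by inspecting two positions of a word at a time, without presenting the category or studying its modules. Second, this step alone gives both the non-vanishing and the cocycle. We do not recover the finer representation theory of \cite{RVdB}.

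Section \ref{subsec:other}, which is not needed for Theorem \ref{thmA}, records short proofs of the other two theorems in the introduction of \cite{Source}.

\subsection*{Conventions}
The field $\kk$ is arbitrary, and functors are $\kk$-linear. We write $\comod(H)$ for the category of right $H$-comodules. Coactions on graded algebras preserve degrees, and so do isomorphisms between graded algebras. The latter convention does not affect Theorem \ref{thmA}, since isomorphic connected graded algebras that are finitely generated in degree one are graded isomorphic \cite{BZ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Koszul Artin--Schelter regular algebras}

A connected graded algebra $A$ is \emph{AS-regular of dimension $m$} if it has global dimension $m$ and $\Ext^i_A(\kk,A)$ is one-dimensional for $i=m$ and zero otherwise. As in \cite{Source}, there is no growth condition.

Let $A=TU/(R)$ with $\dim U<\infty$ and $R\subseteq U^{\ot 2}$. Inside $U^{\ot n}$ put
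\[
R_s=U^{\ot(s-1)}\ot R\ot U^{\ot(n-s-1)}\quad(0<s<n),\qquad W_n=\bigcap_{0<s<n}R_s.
\]
Thus $W_0=\kk$, $W_1=U$, $W_2=R$ and $W_{a+b}\subseteq W_a\ot W_b$. The space $W_n$ is dual to the degree $n$ part of the quadratic dual $A^!$. If $A$ is Koszul, its Hilbert series is the inverse of $\sum_n(\dim W_n)(-z)^n$.

\begin{thm}\label{thm:criteria}
Let $A=TU/(R)$ be as above.
\begin{enumerate}
\item \textup{(Backelin; \cite[Ch.~2, Theorem 4.1 and Ch.~1, Proposition 7.1]{PP})} $A$ is Koszul if and only if, for each $n$, the $R_s$ generate a distributive lattice of subspaces of $U^{\ot n}$. Equivalently, each $U^{\ot n}$ has a basis such that every $R_s$ is spanned by a part of it.
\item \textup{(\cite[Proposition 5.10]{Smith}; see also \cite[Corollary D]{LPWZ})} If $A$ is Koszul, then it is AS-regular of dimension $m$ if and only if $A^!$ is Frobenius with top degree $m$. This means that $W_n=0$ for $n>m$, that $\dim W_m=1$, and that the contraction $W_a^*\ot W_m\to W_{m-a}$ is bijective for $0\le a\le m$.
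\end{enumerate}
\end{thm}

\subsection{Twisted superpotentials}

Let $m\ge2$ and $0<\dim U<\infty$. Let $\phi$ be the operator on $U^{\ot m}$ that moves the last factor to the front. For a subspace $X\subseteq U^{\ot n}$, let $\partial X\subseteq U^{\ot(n-1)}$ be the image of $U^*\ot X$ under contraction of the first factor.

\begin{defn}
A tensor $e\in U^{\ot m}$ is a \emph{twisted superpotential} of degree $m$ if $(\mathbb P\ot\id)\phi(e)=e$ for some $\mathbb P\in\GL(U)$. It is \emph{nondegenerate} if $(\alpha\ot\id)(e)\ne0$ for all nonzero $\alpha\in U^*$. For $2\le N\le m$, put $A(e,N)=TU/(\partial^{m-N}(\kk e))$.
\end{defn}

\begin{lemma}[{cf.~\cite{DV}}]\label{lem:top}
If $e$ is regular of degree $m$, then $W_m=\kk e$ for $A(e,2)$. Every Koszul AS-regular algebra of dimension $m\ge2$ is $A(e,2)$ for some regular $e$ of degree $m$.
\end{lemma}

\begin{proof}
For $A(e,2)$ we have $e\in R_{m-1}$ by definition. For $0\le j\le m-2$, it follows that $\phi^j(e)=((\mathbb P^{-1})^{\ot j}\ot\id)(e)$ lies in $R_{m-1}$, that is, $e\in R_{m-1-j}$. So $e$ lies in the line $W_m$.

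For the second claim, let $e$ span $W_m$. By Theorem \ref{thm:criteria}(2), $\partial^{m-2}(\kk e)=R$, and both $e$ and $\phi(e)$ induce isomorphisms $U^*\to W_{m-1}$. Hence $e$ is nondegenerate, and it differs from $\phi(e)$ by an automorphism of the first factor.
\end{proof}

\subsection{The cogroupoid $\cGL_m$}\label{subsec:cogroupoid}

For matrices $Y,Z$ over an algebra, let $Y\bt Z$ be the Kronecker product, whose entry in row $(i,k)$ and column $(j,l)$ is $y_{ij}z_{kl}$. Let $e\in U^{\ot m}$ and $f\in V^{\ot m}$ be nondegenerate twisted superpotentials. Fix bases $u_1,\dots,u_p$ of $U$ and $v_1,\dots,v_q$ of $V$, and regard $e$ and $f$ as column vectors.

\begin{defn}
The algebra $\cGL_m(e,f)$ is generated by the entries of a $p\times q$ matrix $\bA=(a_{ij})$, the entries of a $q\times p$ matrix $\bB=(b_{ji})$, and elements $D,D^{-1}$, with relations
\begin{equation}\label{eq:rel}
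\bA^{\bt m}f=eD^{-1},\qquad \bB\bA=\bI,\qquad DD^{-1}=D^{-1}D=1.
\end{equation}
We write $\cGL_m(e)$ for $\cGL_m(e,e)$.
\end{defn}

The presentation in \cite[\S2.5]{Source} also lists the relations $\sum e_{i_1\cdots i_m}b_{j_mi_m}\cdots b_{j_1i_1}=f_{j_1\cdots j_m}D$. These follow from \eqref{eq:rel}, because the matrix $(b_{j_mi_m}\cdots b_{j_1i_1})$ is a left inverse of $\bA^{\bt m}$. Also, since $e$ is nondegenerate, contracting the last $m-1$ indices of the first relation gives a right inverse of $\bA$. Hence $\bB=\bA^{-1}$.

These algebras form a cogroupoid (\cite[\S3.1]{Cog}; we follow the conventions of \cite{Source}). In particular, each $\cGL_m(e)$ is a Hopf algebra, and there are coassociative algebra maps $\Delta^f_{e,g}\colon\cGL_m(e,g)\to\cGL_m(e,f)\ot\cGL_m(f,g)$ with counits $\varepsilon_e\colon\cGL_m(e)\to\kk$. They are given by
\begin{equation}\label{eq:delta}
\Delta^f_{e,g}(z_{ij})=\sum_k z_{ik}\ot z_{kj},\qquad \varepsilon_e(Z)=\bI,
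\end{equation}
where $Z=(z_{ij})$ is any of $\bA,\bB^T,D,D^{-1}$. The same formulas then hold for Kronecker products of these matrices.

The rule $u_j\mapsto\sum_i u_i\ot a_{ij}$ makes $U$ a $\cGL_m(e)$-comodule, and $\kk e$ is a subcomodule of $U^{\ot m}$ by \eqref{eq:rel}. Since evaluation $U^*\ot U\to\kk$ is colinear, $\partial$ preserves subcomodules. So $A(e,N)$ is a $\cGL_m(e)$-comodule algebra.

\subsection{Bi-Galois objects and quantum-symmetric equivalence}

\begin{defn}[{\cite{Manin,Twist}}]
Let $A$ and $B$ be locally finite connected graded algebras. We write $\uaut(A)$ for the universal Hopf algebra coacting on $A$. The algebras are \emph{QS equivalent} if some monoidal equivalence $\comod(\uaut(A))\to\comod(\uaut(B))$ sends $A$ to $B$ as comodule algebras. The \emph{twist} $A_\sigma$ by a right 2-cocycle $\sigma$ on $\uaut(A)$ is the graded space $A$ with product $x\cdot y=\sum x_0y_0\,\sigma(x_1,y_1)$.
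\end{defn}

A monoidal equivalence between comodule categories of Hopf algebras preserves finite-dimensional comodules, their duals and evaluation maps, and one-dimensional comodules \cite[Proposition 1.16 and its proof]{Bichon}. We also use the following facts, which hold in any cogroupoid. They go back to Schauenburg, Ulbrich, Doi--Takeuchi and Blattner--Montgomery.

\begin{thm}[{\cite[Proposition 2.8, Theorem 2.12, Lemma 1.15, Theorem 1.8]{Bichon}}]\label{thm:galois}
Put $H=\cGL_m(e)$ and $K=\cGL_m(f)$, and suppose that $T=\cGL_m(e,f)$ is nonzero.
\begin{enumerate}
\item $T$ is an $H$-$K$-bi-Galois object, and $F=(-)\cotens_HT\colon\comod(H)\to\comod(K)$ is a monoidal equivalence. Its monoidal structure is induced by the product of $T$.
\item For each $H$-comodule $X$, the product of $T$ induces a bijection $F(X)\ot T\to X\ot T$.
\item If $T\cong H$ as left $H$-comodules, then $T\cong H_\sigma$ as left comodule algebras for some right 2-cocycle $\sigma$. Consequently $F(A)\cong A_\sigma$ for each graded $H$-comodule algebra $A$.
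\end{enumerate}
\end{thm}

\section{Non-vanishing and quantum-symmetric equivalence}\label{sec:main}

We first compare the tensor products of the spaces $W_a$ for two regular superpotentials. We then read this comparison as a functional on $\cGL_m(e,f)$ and deduce Theorem \ref{thmA}.

\subsection{Comparing two regular superpotentials}\label{subsec:words}

Let $e\in U^{\ot m}$ be regular, and let the $W_a$ be the spaces of $A(e,2)$. For $0\le a,b\le m$ we define maps
\[
\iota_{a,b}\colon W_{a+b}\to W_a\ot W_b\quad(a+b\le m),\qquad
\pi_{a,b}\colon W_a\ot W_b\to W_{a+b-m}\quad(a+b\ge m).
\]
The first is the inclusion. For the second, Theorem \ref{thm:criteria}(2) and Lemma \ref{lem:top} let us write $x\in W_a$ and $y\in W_b$ uniquely as $x=(\alpha\ot\id)(e)$ and $y=(\id\ot\beta)(e)$, with $\alpha\in W_{m-a}^*$ and $\beta\in W_{m-b}^*$. Put
\[
\pi_{a,b}(x\ot y)=(\alpha\ot\id\ot\beta)(e)=(\alpha\ot\id)(y)=(\id\ot\beta)(x).
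\]
So $\pi(x\ot-)$ contracts leading factors and $\pi(-\ot y)$ contracts trailing factors. Therefore
\begin{equation}\label{eq:frob}
\begin{aligned}
(\pi_{a,b}\ot\id)(\id\ot\iota_{b,c})&=\iota_{a+b-m,c}\,\pi_{a,b+c},\\
(\id\ot\pi_{b,c})(\iota_{a,b}\ot\id)&=\iota_{a,b+c-m}\,\pi_{a+b,c},
\end{aligned}
\end{equation}
whenever the left sides are defined.

\begin{defn}[{cf.~\cite[\S1.2]{RVdB}}]
A \emph{word} is an element of the monoid freely generated by $r_1,\dots,r_{m-1}$ and an invertible element $r_m$. Put $r_0=1$. Each word has a unique expression
\begin{equation}\label{eq:word}
w=r_m^{n_0}\,r_{a_1}\,r_m^{n_1}\cdots r_{a_k}\,r_m^{n_k},\qquad 0<a_i<m,\quad n_i\in\mathbb Z.
\end{equation}
Its \emph{length} is $k$, and we put $M(w)=M_e(w)=W_{a_1}\ot\cdots\ot W_{a_k}$. Identify $W_m$ with $\kk$ by $e\mapsto1$, so that $M(r_a)=W_a$ for $0\le a\le m$. The \emph{elementary maps} are
\begin{align*}
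\id\ot\iota_{a,b}\ot\id&\colon M(w'r_{a+b}w'')\to M(w'r_ar_bw''),\\
\id\ot\pi_{a,b}\ot\id&\colon M(w'r_ar_m^{-1}r_bw'')\to M(w'r_{a+b-m}w'').
\end{align*}
\end{defn}

If $a$ or $b$ lies in $\{0,m\}$, the two words coincide and the elementary map is the identity. Otherwise the two words have different lengths.

Fix $w$ as in \eqref{eq:word}. For $0<i<k$, call the position between $r_{a_i}$ and $r_{a_{i+1}}$ the \emph{gap} $i$, and put
\[
I=\{i: n_i=0,\ a_i+a_{i+1}\le m\},\qquad J=\{i: n_i=-1,\ a_i+a_{i+1}\ge m\}.
\]
To \emph{close} a gap $i\in I\cup J$ is to replace $r_{a_i}r_m^{n_i}r_{a_{i+1}}$ by $r_{a_i+mn_i+a_{i+1}}$. This gives a shorter word $w_i$. The elementary maps between $w$ and shorter words are exactly the maps $\iota_i\colon M(w_i)\to M(w)$ at the gaps $i\in I$ and $\pi_j\colon M(w)\to M(w_j)$ at the gaps $j\in J$. Collect them as
\begin{equation}\label{eq:row}
L=\bigoplus_{i\in I}M(w_i)\xrightarrow{\ \iota\ }M(w)\xrightarrow{\ \pi\ }Q=\bigoplus_{j\in J}M(w_j).
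\end{equation}

Closing two distinct gaps $i,j\in I\cup J$ gives a word $w_{ij}$. We again write $\iota_j$ or $\pi_j$ for the elementary map between $w_i$ and $w_{ij}$ at the gap $j$. There is one exception. Two adjacent gaps merge three letters $r_a,r_b,r_c$ into one, whose index may fall outside $[0,m]$. This happens only if $i,j\in I$ and $a+b+c>m$, or if $i,j\in J$ and $a+b+c<2m$. In these cases we put $M(w_{ij})=0$.

The next lemma describes $\ker\iota$, $\im\pi$ and $\pi\iota$ in terms of shorter words, by formulas that do not depend on $e$.

\begin{lemma}\label{lem:gaps}
In \eqref{eq:row}, the following hold.
\begin{enumerate}
\item $\ker\iota$ is spanned by the elements $(\iota_jx,-\iota_ix)\in M(w_i)\oplus M(w_j)$, for $i\ne j$ in $I$ and $x\in M(w_{ij})$.
\item $\im\pi$ consists of the families $(y_j)_{j\in J}$ with $\pi_jy_i=\pi_iy_j$ in $M(w_{ij})$ for all $i\ne j$ in $J$.
\item For $i\in I$ and $j\in J$, the component $M(w_i)\to M(w_j)$ of $\pi\iota$ is the composite
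\[
M(w_i)\xrightarrow{\pi_j}M(w_{ij})\xrightarrow{\iota_i}M(w_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Inside $U^{\ot(a_1+\dots+a_k)}$, the space $M(w)$ is an intersection of some of the $R_s$, and $\iota_i$ is the inclusion of $X_i=M(w)\cap R_{a_1+\dots+a_i}$. By Theorem \ref{thm:criteria}(1), $M(w)$ has a basis such that each $X_i$ is spanned by a part of it. Considering one basis vector at a time, we see that the kernel of $\bigoplus X_i\to M(w)$ is spanned by the elements $(x,-x)\in X_i\oplus X_j$ with $x\in X_i\cap X_j$. Finally, $X_i\cap X_j=M(w_{ij})$. This includes the exceptional case, since $W_n=0$ for $n>m$.

(2) Identify $W_a$ with $W_{m-a}^*$ by $(\alpha\ot\id)(e)\mapsto\alpha$. If $x$ and $y$ correspond to $\alpha$ and $\alpha'$, then $\pi_{a,b}(x\ot y)=(\alpha'\ot\alpha\ot\id)(e)$. So, after reversing the factors, $\pi_{a,b}$ is the transpose of $\iota_{m-b,m-a}$. Hence $\pi$ is the transpose of the map $\iota$ for the word
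\[
r_{m-a_k}\,r_m^{-1-n_{k-1}}\cdots r_{m-a_2}\,r_m^{-1-n_1}\,r_{m-a_1}.
\]
The image of a transpose is the annihilator of the kernel, so (2) follows from (1) for this word.

(3) If $|i-j|>1$, the two maps act on disjoint tensor factors and commute. If $|i-j|=1$, this is \eqref{eq:frob}.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $e$ and $f$ be regular of degree $m$. There are linear maps $t_w\colon M_f(w)\to M_e(w)$, one for each word $w$, that commute with all elementary maps and satisfy $t_1=\id_\kk$. If $A(e,2)$ and $A(f,2)$ have the same Hilbert series, all the $t_w$ can be chosen bijective.
\end{proposition}

\begin{proof}
We use induction on length, taking $t_w=\id_\kk$ in length zero. No elementary map joins two distinct words of equal length, so we may treat each new word $w$ separately. The maps already chosen give $t_L$ and $t_Q$ below, and we need $t_w$ making both squares commute:
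\[
\xymatrix{
L_f\ar[r]^-{\iota^f}\ar[d]_{t_L}&M_f(w)\ar[r]^-{\pi^f}\ar@{-->}[d]^{t_w}&Q_f\ar[d]^{t_Q}\\
L_e\ar[r]^-{\iota^e}&M_e(w)\ar[r]^-{\pi^e}&Q_e.
}
\]
The induction hypothesis and the three parts of Lemma \ref{lem:gaps} give, respectively,
\begin{equation}\label{eq:three}
t_L(\ker\iota^f)\subseteq\ker\iota^e,\qquad t_Q(\im\pi^f)\subseteq\im\pi^e,\qquad \pi^e\iota^et_L=t_Q\pi^f\iota^f.
\end{equation}
By the first condition, $t_w(\iota^fx)=\iota^et_Lx$ is well defined on $\im\iota^f$. By the third, the right square commutes on this subspace. By the second, we can send each vector $y$ in a basis of a complement to a preimage of $t_Q\pi^fy$ under $\pi^e$. This defines $t_w$.

Now suppose that the Hilbert series agree, so that $\dim M_f(w)=\dim M_e(w)$, and that the earlier maps are bijective. Their inverses also commute with elementary maps, so both inclusions in \eqref{eq:three} are equalities. Thus $t_w\colon\im\iota^f\to\im\iota^e$ is bijective. As $t_Q$ is injective, this bijection carries $\im\iota^f\cap\ker\pi^f$ onto $\im\iota^e\cap\ker\pi^e$. Also, $\pi^f$ and $\pi^e$ have the same rank, so their kernels have the same dimension. We may therefore first extend $t_w$ to $\im\iota^f+\ker\pi^f$ so that it maps $\ker\pi^f$ bijectively onto $\ker\pi^e$. The right square still commutes there, and we extend over a complement as before. The result is bijective on the kernels and induces the bijection $t_Q\colon\im\pi^f\to\im\pi^e$ on the quotients, so it is bijective.
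\end{proof}

\subsection{A linear functional on $\cGL_m(e,f)$}

We now use the matrix entries of the $t_w$ as the values of a functional on monomials.

\begin{thm}\label{thm:functional}
Let $e\in U^{\ot m}$ and $f\in V^{\ot m}$ be regular. There is a linear functional $\tau$ on $\cGL_m(e,f)$ with $\tau(1)=1$, and so $\cGL_m(e,f)\ne0$. If $A(e,2)$ and $A(f,2)$ have the same Hilbert series, then $\tau$ can be chosen so that $(\id\ot\tau)\Delta^e_{e,f}\colon\cGL_m(e,f)\to\cGL_m(e)$ is an isomorphism of left $\cGL_m(e)$-comodules.
\end{thm}

\begin{proof}
Let $(u_i^*)$ be the basis dual to $(u_i)$. To each generating matrix attach a word $w$ and a basis of $M_e(w)$:
\[
\begin{array}{c|cccc}
\text{matrix}&\bA&\bB^T&D&D^{-1}\\ \hline
\text{word}&r_1&r_{m-1}r_m^{-1}&r_m^{-1}&r_m\\
\text{basis}&u_i&u^i=(u_i^*\ot\id)(e)&1&1
\end{array}
\]
Choose bases of the spaces $M_f(w)$ in the same way.

Work first in the free algebra on the generators. For a Kronecker product $Z$ of any number of these four matrices, let $w(Z)$ be the product of their words. The empty product is $Z=1$, with $w(Z)=1$. The rows and columns of $Z$ are indexed by the tensor product bases of $M_e(w(Z))$ and $M_f(w(Z))$. Each monomial occurs exactly once among the entries of all such $Z$. So, with $(t_w)$ as in Proposition \ref{prop:compare}, we may define a functional entrywise by
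\[
\tau(Z)=\text{the matrix of }t_{w(Z)}\text{ in these bases}.
\]
In particular, $\tau(1)=1$.

Let $\ev_e$ be the row vector of $\pi_{m-1,1}\colon M_e(r_{m-1}r_m^{-1}r_1)\to\kk$, which sends $u^i\ot u_j$ to $u_i^*(u_j)$. The relation $\bB\bA=\bI$ then reads $\ev_e(\bB^T\bt\bA)=\ev_f$. Hence the ideal generated by \eqref{eq:rel} is spanned by the entries of
\begin{gather*}
(Y\bt\bA^{\bt m}\bt Z)(\bI\bt f\bt\bI)-(\bI\bt e\bt\bI)(Y\bt D^{-1}\bt Z),\\
(\bI\bt\ev_e\bt\bI)(Y\bt\bB^T\bt\bA\bt Z)-(Y\bt Z)(\bI\bt\ev_f\bt\bI),\\
Y\bt D^{\pm1}\bt D^{\mp1}\bt Z-Y\bt Z,
\end{gather*}
where $Y$ and $Z$ run over the Kronecker products. The functional $\tau$ kills the first line, because inserting the superpotential, $M(w'r_mw'')\to M(w'r_1^mw'')$, is the same composite of $m-1$ elementary inclusions for $e$ and for $f$. It kills the second line because $\bI\bt\ev\bt\bI$ is an elementary map. It kills the third because both terms have the same word and the same bases. So $\tau$ descends to $\cGL_m(e,f)$.

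If the Hilbert series agree, choose the $t_w$ bijective. The family $(t_w^{-1})$ defines a functional $\tau'$ on $\cGL_m(f,e)$ in the same way. By \eqref{eq:delta}, $(\tau\ot\tau')\Delta^f_{e,e}$ sends each $Z$ to $t_{w(Z)}t_{w(Z)}^{-1}=\bI$, so it equals $\varepsilon_e$. Likewise $(\tau'\ot\tau)\Delta^e_{f,f}=\varepsilon_f$. By coassociativity, $(\id\ot\tau)\Delta^e_{e,f}$ and $(\id\ot\tau')\Delta^f_{e,e}$ are left colinear and inverse to each other.
\end{proof}

\subsection{The regular component of $\cGL_m$}\label{subsec:proof}

The remaining steps are formal. The first lemma is known from \cite[Theorem B(1)]{Source} and \cite[Theorem 5.33]{CWW}, and we include a proof.

\begin{lemma}\label{lem:send}
Let $e\in U^{\ot m}$ and $f\in V^{\ot m}$ be nondegenerate twisted superpotentials.
\begin{enumerate}
\item If $T=\cGL_m(e,f)\ne0$, then the equivalence $F$ of Theorem \ref{thm:galois} sends $A(e,N)$ to $A(f,N)$ for $2\le N\le m$.
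\item If $e$ is regular, then $\cGL_m(e)=\uaut(A(e,2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:delta}, $\nu(v_j)=\sum_iu_i\ot a_{ij}$ defines a colinear map $\nu\colon V\to F(U)$. The composite of $\nu\ot\id_T$ with the bijection $F(U)\ot T\to U\ot T$ is multiplication by the invertible matrix $\bA$. Since $T\ne0$, the map $\nu$ is bijective. By \eqref{eq:rel}, the induced isomorphism $V^{\ot m}\to F(U^{\ot m})$ sends $f$ to $e\ot D^{-1}$, which spans $F(\kk e)$. As $F$ is exact and preserves evaluation maps, it commutes with $\partial$. So it sends $A(e,N)$ to $A(f,N)$.

(2) Let a Hopf algebra $H$ coact on $A(e,2)$, with coefficient matrix $\bA'$ on $U$. Then $R$ is a subcomodule, and hence so is $W_m=\kk e$. Thus $(\bA')^{\bt m}e=eg$ for a grouplike $g$. The assignment $\bA\mapsto\bA'$, $\bB\mapsto S(\bA')$, $D\mapsto g^{-1}$ defines a Hopf algebra map $\cGL_m(e)\to H$ inducing the coaction. It is unique because $\bA$ determines $\bB$ and $D$.
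\end{proof}

\begin{lemma}\label{lem:transport}
Let $H,K$ be Hopf algebras and let $F\colon\comod(H)\to\comod(K)$ be a monoidal equivalence. If a graded $H$-comodule algebra $A$ is Koszul AS-regular of dimension $m$, then so is $F(A)$.
\end{lemma}

\begin{proof}
Write $A=TU/(R)$ and $V=F(U)$. Since $F$ is exact and monoidal, $F(A)=TV/(F(R))$. Moreover, $F$ identifies the lattices of subcomodules of $U^{\ot n}$ and $V^{\ot n}$, and it matches the subspaces $R_s$ and $W_n$ of the two algebras. Distributivity therefore carries over. So do the conditions of Theorem \ref{thm:criteria}(2), because $F$ preserves zero comodules, one-dimensional comodules and contraction maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) $\Rightarrow$ (2) is Theorem \ref{thm:functional}. For (2) $\Rightarrow$ (3), take $e$ to be the superpotential of the polynomial ring in $m$ variables. Lemmas \ref{lem:send}(1) and \ref{lem:transport} give (3) $\Rightarrow$ (1).

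Now let $A$ be Koszul AS-regular of dimension $m\ge0$. If $B$ is QS equivalent to $A$, then $B$ is Koszul AS-regular of dimension $m$ by Lemma \ref{lem:transport}. Conversely, suppose that $B$ has this property. If $m\le1$, Theorem \ref{thm:criteria}(2) shows that $A$ and $B$ are both $\kk$ or both $\kk[x]$, and all claims are clear. If $m\ge2$, write $A=A(e,2)$ and $B=A(f,2)$ with $e,f$ regular, using Lemma \ref{lem:top}. Then $\cGL_m(e,f)\ne0$, and Lemma \ref{lem:send} shows that $A$ and $B$ are QS equivalent.

If the Hilbert series also agree, Theorems \ref{thm:functional} and \ref{thm:galois}(3) give $B\cong F(A)\cong A_\sigma$ for a 2-cocycle $\sigma$ on $\cGL_m(e)=\uaut(A)$. By symmetry, $A$ is a twist of $B$. Conversely, twisting leaves the graded vector space unchanged, so it preserves the Hilbert series.
\end{proof}

\subsection{Other Hopf coactions}\label{subsec:other}

Setting $D=1$ gives the cogroupoid $\mathcal{SL}_m$ of \cite{Cog}. The proof of Lemma \ref{lem:send}(1) applies to it unchanged, which gives \cite[Theorem B(2)]{Source}. For \cite[Theorem A]{Source}, we follow the opening of the original proof and finish with a generation argument.

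\begin{proposition}
Let $A$ and $B$ be locally finite connected graded comodule algebras over Hopf algebras $H$ and $K$. If a monoidal equivalence $\comod(H)\to\comod(K)$ sends $A$ to $B$, then $A$ and $B$ are QS equivalent.
\end{proposition}

\begin{proof}
By Tannaka reconstruction \cite[\S5.4]{EGNO}, a fiber functor on the comodules of a Hopf algebra lifts to a monoidal equivalence with $\comod(H')$ for some Hopf algebra $H'$. Every other monoidal lift of it to the comodules of a Hopf algebra is induced by a Hopf algebra map out of $H'$. Applying this to
\[
\comod(\uaut(A))\to\comod(H)\to\comod(K)\to\mathrm{Vec},
\]
we may assume that $H=\uaut(A)$. Apply it next to
\[
\comod(\uaut(B))\to\comod(K)\to\comod(H)\to\mathrm{Vec}.
\]
We obtain a monoidal equivalence $G\colon\comod(\uaut(B))\to\comod(H')$ sending $B$ to $A$, and a map $g\colon H'\to H$ compatible with the coactions on $A$. Universality gives $h\colon H\to H'$, also compatible with these coactions, with $gh=\id$.

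By universality, $\uaut(B)$ is generated as a Hopf algebra by the coefficients of the $B_n$. Equivalently, all its finite-dimensional comodules arise from the $B_n$ by taking duals, tensor products, finite sums and subquotients. This property passes through $G$, so $H'$ is generated by the coefficients of the $A_n$. Thus $h$ is surjective, hence an isomorphism, and $G$ is a QS equivalence.
\end{proof}

\section{An example concerning the dimension}\label{sec:example}

A superpotential of degree $m$ can define a Koszul AS-regular algebra of dimension greater than $m$. This is why the dimension is part of the definition of a regular superpotential.

\begin{Ex}
Suppose that $\operatorname{char}\kk\ne2$. Let $V$ have basis $x_1,y_1,x_2,y_2,x_3,y_3$, put $\omega_i=x_i\wedge y_i$, and consider the alternating tensor
\[
f=\omega_1\wedge\omega_2+\omega_1\wedge\omega_3+\omega_2\wedge\omega_3\in V^{\ot4}.
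\]
It satisfies $\phi(f)=-f$, and it is nondegenerate because its six first derivatives are linearly independent. Up to sign, its nonzero second derivatives are the tensors $\omega_i+\omega_j$ and $z\wedge z'$, where $i\ne j$, $z\in\{x_i,y_i\}$ and $z'\in\{x_j,y_j\}$. These span $\bigwedge^2V$. So $A(f,2)$ is the polynomial ring in six variables, which is Koszul AS-regular of dimension $6$. If $e$ is the volume form of $\kk^4$, then $A(e,2)$ is the polynomial ring in four variables, and Lemmas \ref{lem:send} and \ref{lem:transport} force $\cGL_4(e,f)=0$.
\end{Ex}

\end{document}
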